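\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mom}{\mathbf{m}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\step}[2]{\smallskip\noindent{\bf Step #1}: #2\par\nopagebreak}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp well-posedness of the pseudo-Hasegawa-Mima model]
{The sharp Yudovich threshold for the inviscid three-dimensional
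pseudo-Hasegawa-Mima model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pseudo-Hasegawa-Mima model is an inviscid three-dimensional system
introduced by Cao, Farhat and Titi. They proved that it is globally well-posed
for bounded data with horizontal derivatives in $L^\infty_zL^4_h$ and vertical
derivatives in $L^2$. In this paper we remove every assumption on derivatives,
and we determine exactly how far boundedness can be relaxed in the scale of
Yudovich spaces. For any nondecreasing function $\Theta$, the model is globally
well-posed for all data whose $L^p$ norms are $O(\Theta(p))$ if and only if
$\int^\infty dp/(p\Theta(p))=\infty$. When the integral diverges, the solution
is unique among all square integrable weak solutions. When it converges, we
construct two different solutions of the unforced system with the same initial
data.
\end{abstract}

\maketitle

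\section{Introduction}

Drift waves in a magnetized plasma, coupled to ion-acoustic waves along the
magnetic field, are governed by the three-dimensional Hasegawa-Mima equations
(see \cite{HM}, and \cite{CFT} for further references):
\begin{equation}\label{HM}
\begin{aligned}
\partial_t(\Delta_h\phi-\phi)+u\cdot\nabla_h\Delta_h\phi
 +v_d\,\partial_{x_2}\phi-\partial_zw&=0,\\
\partial_tw+u\cdot\nabla_hw+\partial_z\phi&=0.
\end{aligned}
\end{equation}
Here the subscript $h$ refers to the horizontal variable $x=(x_1,x_2)$, $\phi$
is the electrostatic potential, $u=\nabla_h^\perp\phi$ and $w$ are the
horizontal and vertical velocities, and $v_d$ is a constant. The term
$\partial_zw$ plays the role of vortex stretching. Global regularity is known
once partial dissipation is added \cite{CGT18}, while for \eqref{HM} itself it
is listed as open in \cite{CGT25}.

As an inviscid model that retains this term, Cao, Farhat and Titi \cite{CFT}
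introduced the pseudo-Hasegawa-Mima equations in a periodic box of side $L$:
\begin{equation}\label{PHM}
\begin{gathered}
\partial_tw+u\cdot\nabla_hw-U_0L\,\partial_z\omega=0,\qquad
\partial_t\omega+u\cdot\nabla_h\omega-\frac{U_0}{L}\,\partial_zw=0,\\
u=K*\omega .
\end{gathered}
\end{equation}
Here $U_0>0$, $K$ is the periodic two-dimensional Biot-Savart kernel, and the
convolution is in $x$ only. For $\theta=w+L\omega$ and $\eta=w-L\omega$ the
system reads
\begin{equation}\label{sys}
\begin{gathered}
\partial_t\theta+u\cdot\nabla_h\theta-U_0\partial_z\theta=0,\qquad
\partial_t\eta+u\cdot\nabla_h\eta+U_0\partial_z\eta=0,\\
u=\frac1{2L}K*(\theta-\eta).
\end{gathered}
\end{equation}
The main result of \cite{CFT} is global existence, uniqueness and continuous
dependence for initial data with
\begin{equation}\label{CFTclass}
\theta^0,\eta^0\in L^\infty,\qquad
\nabla_h\theta^0,\nabla_h\eta^0\in L^\infty_zL^4_h,\qquad
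\partial_z\theta^0,\partial_z\eta^0\in L^2 .
\end{equation}
Uniqueness is proved there among solutions that keep these derivative bounds.
We know of no later improvement of this theorem.

For data independent of $z$, system \eqref{PHM} consists of the two-dimensional
Euler equations and a passive scalar. This suggests working in the Yudovich
spaces. Throughout the paper $\Theta:[2,\infty)\to[1,\infty)$ is an arbitrary
nondecreasing function, and
\[
Y^\Theta=\Big\{f:\ \norm{f}_{Y^\Theta}:=
\sup_{2\le p<\infty}\frac{\norm f_{L^p}}{\Theta(p)}<\infty\Big\}.
\]
Yudovich proved uniqueness for the Euler equations with bounded vorticity
\cite{Y63}, and later \cite{Y95} with vorticity in $Y^\Theta$, under the Osgood
condition
\begin{equation}\label{osgood}
\int_2^\infty\frac{dp}{p\,\Theta(p)}=\infty .
\end{equation}
In the opposite direction, Vishik \cite{V} proved non-uniqueness with $L^p$
vorticity in the presence of a force. Unforced examples in the plane were found
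recently by Choi \cite{Choi}, Coiculescu \cite{Coi}, and Hou, Qin, Song and
Zhang \cite{HQSZ1}. The result closest to \eqref{osgood} that we know of is
\cite{HQSZ2}. It gives non-uniqueness in $Y^\Theta$ whenever
$\int^\infty dp/\Theta(p)<\infty$, for instance for $\Theta(p)=p^{1+\eps}$, and
it leaves the sharpness of \eqref{osgood} open. For linear transport by a
prescribed divergence-free field, the sharpness of Osgood's condition on the
modulus of continuity was proved by Colombo and Kumar \cite{CK}.

We prove that \emph{the pseudo-Hasegawa-Mima model is globally well-posed in
$Y^\Theta(\T^3)$ if and only if \eqref{osgood} holds} (Theorem~\ref{thm:final}).
The case $\Theta=1$ already removes both derivative assumptions from
\eqref{CFTclass}, and uniqueness holds among all square integrable weak
solutions. Growth of the $L^p$ norms like $\log p$ is allowed, whereas growth
like $(\log p)^{1+\eps}$ can destroy uniqueness. In our counterexample $\theta$
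is bounded, and so is each horizontal slice of $\eta$.

The sufficiency of \eqref{osgood} follows by adapting Yudovich's energy method
and the renormalization argument of DiPerna and Lions \cite{DL}. The main work
is in the necessity. As in \cite{Choi,HQSZ1,HQSZ2}, we perturb the finest of
finitely many levels, pass the perturbation from each level to the next larger
one in summable times, and let the number of levels tend to infinity. In those
works the perturbation is amplified by an unstable vortex configuration, at a
rate at most proportional to the size $M$ of the vorticity. To reach
\eqref{osgood} one needs the rate $M\log(1/r)$ at scale $r$, and we obtain it
from a different mechanism.

A slab of $\eta$ that crosses a thin layer of $\theta$ acts on it as a
time-dependent planar velocity field. This field can be prescribed, because each
instant is supplied by a different slice of the slab. We prescribe a chaotic
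flow. It converts a tiny displacement of the layer relative to the slab into a
much larger dipole moment, whose far field displaces the next layer relative to
the next slab. The $n$-th level has scale $r_n$, with $r_{n+1}=r_n^4$, and
amplitude roughly $\Theta(4^n)$. The total time needed is comparable to
$\sum_n1/\Theta(4^n)$, which is finite exactly when \eqref{osgood} fails. The
construction uses $U_0\ne0$ in an essential way, so it does not settle the
corresponding question for the Euler equations. We also do not address existence
for general data when \eqref{osgood} fails.

In section 2 we collect estimates for the Biot-Savart law and construct the
planar flow just mentioned. In section 3 we solve \eqref{sys} for bounded data
in characteristic coordinates. In section 4 we prove well-posedness under
\eqref{osgood}, and in section 5 we prove non-uniqueness when it fails.

\section{Preliminaries}

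By rescaling we take $L=U_0=1$, and we write $\T^d=\R^d/\Z^d$. From now on
$\nabla$, $\dv$, $\Delta$ and $*$ act in the horizontal variable only. We write
$y^\perp=(-y_2,y_1)$, $e_1=(1,0)$, and $B(q,r)$ for a closed disc. The norm
$\norm\cdot_p$ is that of $L^p(\T^3)$ in section 4, and of $L^p(\T^2)$ or
$L^p(\R^2)$ elsewhere. Matrices are measured in the operator norm. Flow maps of
$\T^2$ are lifted to $\R^2$, so that differences of trajectories are vectors.
The letters $C,c$ denote positive absolute constants.

Let $G$ be the periodic Green function, $\Delta G=\delta_0-1$, so that
$K=\nabla^\perp G$. The kernel $K$ is odd and smooth away from $0$, with
$|K(x)|\le C/\dist(x,0)$ and $|\nabla K(x)|\le C/\dist(x,0)^2$. We use the
Calder\'on-Zygmund estimate (see \cite{Y63})
\begin{equation}\label{CZ}
\norm{K*f}_p\le C\norm f_p,\qquad \norm{\nabla K*f}_p\le Cp\norm f_p,
\qquad 2\le p<\infty .
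\end{equation}
After integration in $z$ it holds on $\T^3$ as well.

Put $\mu(d)=d\log(e/d)$ for $0\le d\le1$, and $\mu(d)=1$ for $d\ge1$. Then
\begin{equation}\label{mu}
\mu(d)\le(d+\sigma)\log(e/\sigma)\qquad(d\ge0,\ 0<\sigma\le1).
\end{equation}
By Osgood's lemma, a locally bounded function $d\ge0$ with
$d(s)\le A\int_0^s\mu(d)$ vanishes identically. A bounded, measurable,
divergence-free field $v(s,x)$ with modulus of continuity $A\mu$ in $x$ has a
unique flow $X(s)$, which consists of area-preserving homeomorphisms
\cite{Chemin,MP}. We say that $f$ is \emph{transported} by $v$ if
$f(s)=f(s_0)\circ X(s)^{-1}$, where $X(s_0)$ is the identity. If $v=K*\zeta$
with $\zeta$ bounded, then a bounded, weakly continuous $f$ is transported by
$v$ if and only if $\partial_sf+\dv(vf)=0$ in distributions \cite{DL}.

The following estimates are classical.

\begin{lemma}\label{lem:BS}
Let $|f|\le A$ on $\T^2$, with $f=0$ outside a set $\Omega$, and let $X,X'$ be
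area-preserving homeomorphisms. Then
\begin{enumerate}
\item[(i)] $\norm{K*f}_\infty\le CA|\Omega|^{1/2}$;
\item[(ii)] $|K*f(x)-K*f(x')|\le CA\,\mu(|x-x'|)$;
\item[(iii)] $\norm{K*(f\circ X^{-1})-K*(f\circ X'^{-1})}_\infty
\le CA\,\mu(\sup_\Omega|X-X'|)$;
\item[(iv)] for every $x\in\Omega$ and every constant vector $W$,
\[
\big|K*(f\circ X^{-1})(X(x))-K*(f\circ X'^{-1})(X'(x))\big|
\le CA\,\mu\big(\sup\nolimits_\Omega|X-X'-W|\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the bound on $|K|$. In (iii) we may assume that
$d=\sup_\Omega|X-X'|\le1$. The difference at $x$ equals
$\int_\Omega[K(x-X(y))-K(x-X'(y))]f(y)\,dy$. Where $\dist(x,X(y))\le2d$ we also
have $\dist(x,X'(y))\le3d$, so this region contributes at most $CAd$. Elsewhere
the integrand is at most $CAd/\dist(x,X(y))^2$, which contributes $CA\mu(d)$.
Part (ii) is (iii) for the identity and a translation. The left side of (iv) is
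unchanged when $X'$ is replaced by $X'+W$, so (iv) follows from (ii) and (iii).
\end{proof}

If $f$ has zero mean and is supported in a disc of radius $1/4$, its
\emph{dipole moment} is $\mom(f)=\int yf(y)\,dy$, computed in any lift of the
disc. If $f$ is transported by $v$ within that disc, then
$\frac d{ds}\mom(f)=\int vf$. Since $K$ is odd,
\begin{equation}\label{odd}
\int(K*f)\,g=-\int(K*g)\,f,\qquad \int(K*f)\,f=0 .
\end{equation}

\begin{lemma}\label{lem:far}
Let $x_*=(\frac12,\frac12)$. Let $f$ have zero mean and vanish outside a set
$\Omega$ of diameter $d$. If $x-\Omega\subset B(x_*,\rho)$ with $\rho\le1/8$,
then
\[
\big|K*f(x)-\tfrac12\mom(f)^\perp\big|\le C\rho\,d\,\norm f_1 .
\]
\end{lemma}

\begin{proof}
By the symmetries of the square, the Hessian of $G$ at $x_*$ is a multiple of
the identity. Its trace is $-1$, so $\nabla K(x_*)y=-\frac12y^\perp$. Hence
$K(x-y)-K(x-y_0)=\frac12(y-y_0)^\perp+O(\rho d)$ for $y,y_0\in\Omega$. Multiply
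by $f(y)$ and integrate.
\end{proof}

The next lemma is used only in section 5. It provides a planar flow with bounded
vorticity that, in bounded time, amplifies a displacement by a very large power
of $N$ on a set of area $N^{-6}$, and that still does so after a small
perturbation. The flow is a composition of alternating sinusoidal shears, as in
\cite{P}. Each shear is made strong by conjugating it with a logarithmic strain
of the type found by Bahouri and Chemin \cite{BC}. None of the numerical
exponents is optimized. We set
\[
k_*=3100,\qquad s_*=3k_*,\qquad \delta=N^{-35}.
\]

\begin{lemma}\label{lem:stir}
There is an absolute constant $C_0$ such that, for every large $N$, there is a
finite set $\mathcal V_N$ of vector fields $V(s,y)$ on $[0,s_*]\times\R^2$ with
the following properties. Each $V$ is piecewise constant in $s$, $V(s,\cdot)$
has a smooth stream function supported in $B(0,1)$, and
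\begin{equation}\label{Vbound}
|\curl V|\le C_0,\qquad |\nabla\curl V|\le C_0N^4 .
\end{equation}
Moreover, for every $\xi\in\R^2$ with $\eps:=|\xi|\in[N^{-6201},N^{-40}]$ there
is $V\in\mathcal V_N$ for which the following holds. Consider any family of
pairs $(Z^1,Z^2)$ of uniformly Lipschitz curves $[0,s_*]\to\R^2$, and let $D(s)$
be the supremum of $|Z^1(s)-Z^2(s)|$ over the family. Suppose that for every
pair, with $F^i=\dot Z^i-V(s,Z^i)$,
\begin{equation}\label{hyp}
|Z^1(0)-Z^2(0)-\xi|\le\delta\eps,\qquad |F^1|\le\delta,\qquad
|F^1-F^2|\le\delta(D+\eps).
\end{equation}
Then:
\begin{enumerate}
\item[(i)] $D\le CN^{-6}$ on $[0,s_*]$.
\item[(ii)] Suppose that the family contains pairs indexed by $y\in B(0,N^{-3})$
such that $Z^1_y(0)=y$, and $y\mapsto Z_y^1(s)$ is continuous, injective and
area-preserving for every $s$. Then, for $y$ in a set of area at least $N^{-6}$,
\[
|Z^1_y(s_*)|\le1,\qquad |e_1\cdot(Z^1_y-Z^2_y)(s_*)|\ge cN^{-10}.
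\]
\end{enumerate}
\end{lemma}

\begin{proof}
We first build one shear, and then iterate it.

\step1{A strong shear with bounded vorticity.}
Fix a smooth $\lambda_0:\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on
$[1,\infty)$. Put
\[
\lambda(\rho)=\lambda_0\Big(\frac{\log(1/\rho)}{\log N}\Big)\log N,\qquad
\Phi(y)=-y_1y_2\,\lambda(|y|).
\]
Then $0\le\lambda\le\log N$, $\lambda=\log N$ for $\rho\le1/N$, and
$|\lambda^{(m)}(\rho)|\le C\rho^{-m}$ for $m=1,2,3$. Since $y_1y_2$ is a
harmonic quadratic polynomial,
\[
|\Delta\Phi|\le C,\qquad|\nabla^2\Phi|\le\log N+C,\qquad|\nabla^3\Phi|\le CN .
\]
On $B(0,N^{-2})$, the time-one map $\Sigma$ of $\nabla^\perp\Phi$ coincides with
$H(y)=(Ny_1,y_2/N)$.

Fix a smooth cutoff $\kappa$, equal to $1$ on $B(0,3k_*)$ and supported in
$B(0,4k_*)$, and put $\Psi(y)=N^{-8}\sin(N^5y_1)\,\kappa(N^3y)$. The time-one
map $S_1$ of $\nabla^\perp\Psi$ is the identity outside $B(0,N^{-2})$, and
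\begin{equation}\label{shear}
S_1(y)=\big(y_1,\ y_2+N^{-3}\cos(N^5y_1)\big)\qquad
\text{for }|y|\le(3k_*-1)N^{-3}.
\end{equation}
The function
$\tilde\Psi=\Psi\circ H^{-1}=N^{-8}\sin(N^4y_1)\,\kappa(N^2y_1,N^4y_2)$
satisfies $|\nabla^2\tilde\Psi|\le C$ and $|\nabla^3\tilde\Psi|\le CN^4$. Since
$\det H=1$, the time-one map of $\nabla^\perp\tilde\Psi$ is $HS_1H^{-1}$. This
equals $\Sigma S_1\Sigma^{-1}$, because $\Sigma=H$ on $B(0,N^{-2})$ and $S_1$ is
the identity elsewhere.

A \emph{block of type $1$} consists of the fields $\nabla^\perp\Phi$,
$\nabla^\perp\tilde\Psi$, $-\nabla^\perp\Phi$, applied in this order for one
unit of time each. The resulting map is $S_1$. Exchanging the two coordinates
gives a \emph{block of type $2$}, with map $S_2$. Both satisfy \eqref{Vbound},
and over one block
\begin{equation}\label{block}
\exp\int\norm{\nabla V}_\infty\,ds\le CN^2,\qquad
\norm{\nabla^2V}_\infty\le CN^4 .
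\end{equation}
Let $\mathcal V_N$ be the set of fields that consist of $k\le k_*$ blocks of
alternating type, followed by the zero field on $[3k,s_*]$.

Given $\xi$, choose $\iota_0\in\{1,2\}$ with $|\xi_{\iota_0}|\ge\eps/2$, and let
$\iota_0,\iota_1,\dots$ alternate between $1$ and $2$. Put
$\eps_j=\eps N^{2j}$, and choose $k$ such that
\[
\iota_k=1,\qquad N^{-10}<\eps_k\le N^{-6}.
\]
Then $1\le k\le k_*$. We take the field $V$ that has a block of type $\iota_j$
on $[3j,3j+3]$ for $0\le j<k$.

\step2{Upper bounds.}
By \eqref{hyp}, \eqref{block} and Gronwall's lemma, $D+\eps\le C\eps_j$ on
$[0,3j]$ for $j\le k$, and $D+\eps\le C\eps_k$ on $[0,s_*]$. This proves (i).

Fix $j<k$. For $s\in[3j,3j+3]$, let $\Gamma_s$ be the flow of $V$ from time $s$
back to time $3j$. By \eqref{block} and the variational equations,
$|\nabla\Gamma_s|\le CN^2$ and $|\nabla^2\Gamma_s|\le CN^{10}$. The curves
$U^i(s)=\Gamma_s(Z^i(s))$ satisfy $\dot U^i=\nabla\Gamma_s(Z^i)F^i$. Hence
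\[
|\dot U^1|\le CN^2\delta,\qquad
|\dot U^1-\dot U^2|\le CN^{10}\delta(D+\eps)\le CN^{12}\delta\,\eps_j .
\]
With $\hat Z^i=U^i(3j+3)$ we therefore have $Z^i(3j+3)=S_{\iota_j}(\hat Z^i)$,
where
\begin{equation}\label{hat}
|\hat Z^1-Z^1(3j)|\le N^{-20},\qquad
|\hat Z^1-\hat Z^2-(Z^1-Z^2)(3j)|\le N^{-20}\eps_j .
\end{equation}

\step3{The lower bound.}
For the pairs in (ii), \eqref{shear} and \eqref{hat} give by induction
$|Z_y^1(3j)|\le(2j+1)N^{-3}$ for $j\le k$. In particular $|Z_y^1(s_*)|\le1$. For
$\iota=1,2$, the subset of $B(0,3k_*N^{-3})$ on which
$|\sin(N^5y_\iota)|<2\gamma$ has area at most $C\gamma N^{-6}$. Fix an absolute
constant $\gamma\in(0,1)$ such that this is at most $N^{-6}/k_*$. By area
preservation there is a set of labels $y$, of area at least $(\pi-1)N^{-6}$, on
which
\[
\big|\sin\big(N^5(Z_y^1(3j))_{\iota_j}\big)\big|\ge2\gamma
\qquad\text{for all }j<k .
\]
Take such a $y$, and let $d_j$ be the absolute value of the $\iota_j$-th
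component of $(Z_y^1-Z_y^2)(3j)$. For $j<k$ we have $\eps_j\le N^{-8}$, so the
segment from $\hat Z^1$ to $\hat Z^2$ lies within $CN^{-8}$ of $Z_y^1(3j)$. On
this segment the above sine is at least $\gamma$ in absolute value. The mean
value theorem, \eqref{shear} and \eqref{hat} yield
\[
d_{j+1}\ge\gamma N^2(d_j-N^{-20}\eps_j)-C\eps_j,\qquad\text{so}\qquad
\frac{d_{j+1}}{\eps_{j+1}}\ge\gamma\frac{d_j}{\eps_j}-CN^{-2}.
\]
Since $d_0\ge\eps/4$, we get $d_k\ge\gamma^{k_*}\eps_k/8$ for large $N$. On
$[3k,s_*]$ the difference $Z_y^1-Z_y^2$ changes by at most $C\delta\eps_k$. As
$\iota_k=1$ and $\eps_k>N^{-10}$, this proves (ii).
\end{proof}

\section{The System in Characteristic Coordinates}

In the coordinates $\alpha=(t+z)/4$ and $\beta=(t-z)/4$, system \eqref{sys}
becomes
\begin{equation}\label{char}
\partial_\beta\theta+v\cdot\nabla\theta=0,\qquad
\partial_\alpha\eta+v\cdot\nabla\eta=0,\qquad v=2u=K*(\theta-\eta).
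\end{equation}
We regard $\theta(\alpha,\beta)$ and $\eta(\alpha,\beta)$ as functions on $\T^2$.

\begin{definition}
A \emph{characteristic solution} on a rectangle $I\times J$ is a pair of Borel
maps $\theta,\eta:I\times J\to L^2(\T^2)$, uniformly bounded in
$L^\infty(\T^2)$, such that $\theta(\alpha,\cdot)$ is transported by
$v(\alpha,\cdot)$ for every $\alpha$, and $\eta(\cdot,\beta)$ is transported by
$v(\cdot,\beta)$ for every $\beta$.
\end{definition}

For such a solution and every $\phi\in C^\infty(\T^2)$,
\begin{equation}\label{slice}
\partial_\beta\int\theta\phi\,dx=\int\theta\,v\cdot\nabla\phi\,dx,\qquad
\partial_\alpha\int\eta\phi\,dx=\int\eta\,v\cdot\nabla\phi\,dx .
\end{equation}
These identities hold in integrated form, the first for every $\alpha$ and the
second for every $\beta$. Solutions on adjacent rectangles can be glued along an
edge $\beta=\mathrm{const}$ if the values of $\theta$ agree there, and along an
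edge $\alpha=\mathrm{const}$ if the values of $\eta$ agree.

\begin{proposition}\label{prop:goursat}
Let $f,g:\R\to L^2(\T^2)$ be Borel maps with $|f|,|g|\le A$, and let
$\alpha_0,\beta_0\in\R$. Each of the following two problems has a characteristic
solution on $\R^2$:
\begin{align}
\theta(\alpha,\beta_0)&=f(\alpha),&\eta(\alpha_0,\beta)&=g(\beta);\label{G}\\
\theta(\alpha,-\alpha)&=f(\alpha),&\eta(-\beta,\beta)&=g(\beta).\label{C}
\end{align}
If $f$ and $g$ have period $1/4$, the solution of \eqref{C} can be taken to have
period $1$ in $z$.
\end{proposition}

We refer to \eqref{G} as solving \emph{from the corner} $(\alpha_0,\beta_0)$.

\begin{proof}
We iterate the linear problem. Start with $v^0=0$. Given $v^k$, let $X^k$ be the
flow of $v^k(\alpha,\cdot)$ and $Y^k$ the flow of $v^k(\cdot,\beta)$, each equal
to the identity on the line where the corresponding datum is prescribed. Put
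\[
v^{k+1}=K*\big(f(\alpha)\circ(X^k)^{-1}-g(\beta)\circ(Y^k)^{-1}\big).
\]
All the iterates are Borel, and they inherit the periodicity in the last
assertion. Let $\tau=|\alpha-\alpha_0|+|\beta-\beta_0|$ in case \eqref{G} and
$\tau=|\alpha+\beta|$ in case \eqref{C}. Let $d_{k,l}(s)$ be the supremum of
$|X^k-X^l|+|Y^k-Y^l|$ over $\{\tau\le s\}\times\T^2$. Along a characteristic
that leaves its data line, $\tau$ increases at unit speed. Lemma~\ref{lem:BS}
therefore gives $d_{k,l}(s)\le CAs$ and
\[
d_{k+1,l+1}(s)\le CA\int_0^s\big(\mu(d_{k+1,l+1})+\mu(d_{k,l})\big).
\]
By Fatou's lemma, $d=\limsup_{k,l\to\infty}d_{k,l}$ satisfies
$d(s)\le CA\int_0^s\mu(d)$, so $d=0$. Thus $X^k$ and $Y^k$ converge locally
uniformly, and so does $v^k$ by Lemma~\ref{lem:BS}(iii). The limit $v$ is
divergence free with modulus $CA\mu$, and the limits $X,Y$ are its flows. With
$\theta=f\circ X^{-1}$ and $\eta=g\circ Y^{-1}$, Lemma~\ref{lem:BS}(iii) gives
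$v=K*(\theta-\eta)$.
\end{proof}

We also need a stability property of a single slice.

\begin{lemma}\label{lem:slice}
Let $J$ be a compact interval, let $s_0\in J$, and fix a sign $\pm$. Let
$f_j,\zeta_j$ be uniformly bounded on $J\times\T^2$, with $f_j$ transported by
$K*(\pm f_j+\zeta_j)$. Suppose that $\zeta_j\rightharpoonup\zeta$ in
$L^2(J\times\T^2)$ and $f_j(s_0)\rightharpoonup f_0$ in $L^2(\T^2)$. Then
$f_j(s)\rightharpoonup f(s)$ for every $s\in J$, where $f$ is the unique bounded
function with $f(s_0)=f_0$ that is transported by $K*(\pm f+\zeta)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:BS}(ii) and (iii), the uniform distance $d$ between the flows
of two such functions $f$ satisfies $d(s)\le A|\int_{s_0}^s\mu(d)|$ for some
$A$. This gives uniqueness. The sequence $f_j$ is bounded in $L^\infty(J;L^2)$
and $\partial_sf_j$ is bounded in $L^\infty(J;H^{-1})$, so $f_j$ is precompact
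in $C(J;H^{-1})$. Along a convergent subsequence the velocities converge weakly
in $L^2(J;H^1)$, and we can pass to the limit in the continuity equation. By
uniqueness the whole sequence converges.
\end{proof}

\section{Global Existence and Uniqueness}

\begin{definition}\label{def:weak}
Let $\theta^0,\eta^0\in L^2(\T^3)$. A \emph{weak solution} of \eqref{sys} on
$[0,T]$ is a pair $\theta,\eta\in L^2((0,T)\times\T^3)$ such that, with
$u=\frac12K*(\theta-\eta)$,
\begin{align*}
\int_0^T\!\!\int_{\T^3}\theta\,(\partial_t\varphi+u\cdot\nabla\varphi
-\partial_z\varphi)+\int_{\T^3}\theta^0\varphi(0)&=0,\\
\int_0^T\!\!\int_{\T^3}\eta\,(\partial_t\varphi+u\cdot\nabla\varphi
+\partial_z\varphi)+\int_{\T^3}\eta^0\varphi(0)&=0
\end{align*}
for every $\varphi\in C^\infty([0,T]\times\T^3)$ with $\varphi(T)=0$.
\end{definition}

The solutions of \cite{CFT} are weak solutions in this sense. So is every Borel
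pair that is periodic in $z$, is uniformly bounded in $L^2(\T^2)$ and satisfies
\eqref{slice}; its data are its values at $t=0$. To see this, multiply
\eqref{slice} by a test function of $(t,z)$ and integrate by parts along the
characteristics.

We first show that every weak solution conserves the $L^p$ norms. As in
\cite{LL}, regularity of the velocity is needed in only some of the variables.

\begin{lemma}\label{lem:renorm}
Every weak solution belongs to $C([0,T];L^1(\T^3))$. For every $t$, $\theta(t)$
is equimeasurable with $\theta(0)=\theta^0$, and $\eta(t)$ with
$\eta(0)=\eta^0$. If the data belong to $L^p$, $2\le p<\infty$, then the
solution belongs to $C([0,T];L^p(\T^3))$.
\end{lemma}

\begin{proof}
Put $\vartheta(t,x,z)=\theta(t,x,z-t)$ and $b(t,x,z)=u(t,x,z-t)$, so that
$\partial_t\vartheta+\dv(b\vartheta)=0$. Let the subscript $\nu$ denote
mollification in $x$ at scale $\nu$. Then
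\[
\partial_t\vartheta_\nu+b\cdot\nabla\vartheta_\nu=R_\nu
:=b\cdot\nabla\vartheta_\nu-\dv(b\vartheta)_\nu,\qquad
\vartheta_\nu(0)=\theta^0_\nu .
\]
For almost every $(t,z)$ we have $b\in H^1(\T^2)$ and $\vartheta\in L^2(\T^2)$.
For such $(t,z)$, the commutator lemma \cite[Lemma II.1]{DL} gives
$R_\nu\to0$ in $L^1(\T^2)$ and
$\norm{R_\nu}_{L^1(\T^2)}\le C\norm b_{H^1(\T^2)}\norm\vartheta_{L^2(\T^2)}$.
By \eqref{CZ} and dominated convergence, $R_\nu\to0$ in $L^1((0,T)\times\T^3)$.

Since $\vartheta_\nu\in W^{1,1}(0,T;L^1)$ and $\dv b=0$, the chain rule gives
\[
\Big|\int F(\vartheta_\nu(t))-\int F(\theta_\nu^0)\Big|
\le\sup|F'|\int_0^T\norm{R_\nu}_1\,dt
\]
for every $F\in C^1(\R)$ with bounded derivative. The same computation for
$\vartheta_\nu-\vartheta_{\nu'}$, with $F$ approximating the absolute value,
shows that $\vartheta_\nu$ is Cauchy in $C([0,T];L^1)$. In the limit we obtain
$\int F(\vartheta(t))=\int F(\theta^0)$, which is equimeasurability. Continuity
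in $L^1$ and constancy of the $L^p$ norm imply continuity in $L^p$. These
properties pass to $\theta$ by continuity of translations, and $\eta$ is treated
in the same way.
\end{proof}

\begin{proposition}\label{prop:stab}
Let $(\theta_i,\eta_i)$, $i=1,2$, be weak solutions whose data have $Y^\Theta$
norms at most $R$. Put
\[
E(t)=\norm{K*(\theta_1-\theta_2)(t)}_2^2+\norm{K*(\eta_1-\eta_2)(t)}_2^2 .
\]
Then $E$ is continuous and $E\le E_*:=CR^2\Theta(4)^2$. If $E>0$ on $[t_1,t_2]$,
the function $P=2+\log(E_*/E)$ satisfies
\begin{equation}\label{stab}
\Big|\int_{P(t_1)}^{P(t_2)}\frac{dp}{p\,\Theta(p)}\Big|\le CR\,(t_2-t_1).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:renorm}, the $L^p$ norms of $\theta_i(t)$ and $\eta_i(t)$ are
at most $R\Theta(p)$. Let $\psi=G*(\theta_1-\theta_2)$,
$\psi'=G*(\eta_1-\eta_2)$ and $\varrho=|\nabla\psi|^2+|\nabla\psi'|^2$. By
\eqref{CZ}, $E=\norm\varrho_1\le\norm\varrho_2\le E_*$. Subtracting the
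equations for $\theta_1$ and $\theta_2$ gives
\[
(\partial_t-\partial_z)\nabla\psi=-\nabla G*\dv F,\qquad
F=u_1(\theta_1-\theta_2)+(u_1-u_2)\theta_2\in L^\infty(0,T;L^2).
\]
The operator $\nabla G*\dv$ is the orthogonal projection onto horizontal
gradients. Thus $\nabla\psi(t,x,z-t)$ is Lipschitz in $t$ with values in $L^2$,
and $\frac12\frac d{dt}\norm{\nabla\psi}_2^2=-\int F\cdot\nabla\psi$.

The function $\theta_1-\theta_2-\Delta\psi$ does not depend on $x$. It does not
contribute to this integral, because $\int u_1\cdot\nabla\psi\,dx=0$.
Integrating by parts in $x$ we find
\[
\frac12\frac d{dt}\norm{\nabla\psi}_2^2
=\int\nabla u_1:(\nabla\psi\otimes\nabla\psi)
-\int\theta_2\,(u_1-u_2)\cdot\nabla\psi .
\]
The same identity holds for $\psi'$, with $\eta_2$ in place of $\theta_2$. Since
$|u_1-u_2|^2\le\varrho$, H\"older's inequality and \eqref{CZ} give, for almost
every $t$ and all $p\ge2$,
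\[
|E'|\le C\int(|\nabla u_1|+|\theta_2|+|\eta_2|)\,\varrho
\le CRp\,\Theta(p)\,\norm\varrho_1^{1-2/p}\norm\varrho_2^{2/p}.
\]
The right side is at most $CRp\,\Theta(p)E(E_*/E)^{2/p}$. Choosing $p=P(t)$
yields $|P'|\le CRP\,\Theta(P)$, and \eqref{stab} follows.
\end{proof}

\begin{theorem}\label{thm:wp}
Assume \eqref{osgood}, and let $\theta^0,\eta^0\in Y^\Theta(\T^3)$ and $T>0$.
Then \eqref{sys} has exactly one weak solution on $[0,T]$. It belongs to
$C([0,T];L^p(\T^3))$ for every $p<\infty$, and
\[
\norm{\theta(t)}_p=\norm{\theta^0}_p,\qquad\norm{\eta(t)}_p=\norm{\eta^0}_p
\qquad(0\le t\le T,\ 1\le p\le\infty).
\]
\end{theorem}

\begin{proof}
The last assertions are contained in Lemma~\ref{lem:renorm}.

\step1{Uniqueness and stability.}
By \eqref{osgood} and \eqref{stab}, $P$ stays bounded on any interval on which
$E>0$. Hence $E$ is either identically zero or never zero. Moreover, for fixed
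$R$ and $T$,
\begin{equation}\label{Eto0}
\sup\nolimits_{[0,T]}E\to0\quad\text{as}\quad E(0)\to0 .
\end{equation}
Test functions independent of $x$ show that the horizontal means are
\begin{equation}\label{means}
\bar\theta(t,z)=\bar\theta^0(z+t),\qquad\bar\eta(t,z)=\bar\eta^0(z-t).
\end{equation}
Two solutions with the same data have $E=0$ and equal means, so they coincide.

\step2{Existence.}
Let $\theta_j^0,\eta_j^0$ be Borel representatives of the data, truncated at
height $j$. Solve \eqref{C} with $f(\alpha)=\theta_j^0(\cdot,4\alpha)$ and
$g(\beta)=\eta_j^0(\cdot,-4\beta)$. This gives weak solutions
$(\theta_j,\eta_j)$ whose data are bounded in $Y^\Theta$ and converge in $L^2$.
By \eqref{Eto0}, the velocities $u_j$ are Cauchy in $C([0,T];L^2)$. A
subsequence of $(\theta_j,\eta_j)$ converges weakly in $L^2$, and the strong
convergence of $u_j$ allows us to pass to the limit in
Definition~\ref{def:weak}.
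\end{proof}

\begin{corollary}\label{cor:cont}
Assume \eqref{osgood}. If a sequence of data is bounded in $Y^\Theta$ and
converges in $L^2$, then the solutions converge in $C([0,T];L^p(\T^3))$, for
every $p<\infty$, to the solution with the limiting data.
\end{corollary}

\begin{proof}
Let $t_j\to t$. By \eqref{Eto0}, \eqref{means} and the continuity of $\theta$ in
time, $\theta_j(t_j)\rightharpoonup\theta(t)$ in $L^2$. Also
$\norm{\theta_j(t_j)}_2=\norm{\theta_j^0}_2\to\norm{\theta(t)}_2$, so the
convergence is strong. Hence $\theta_j\to\theta$ in $C([0,T];L^2)$, and likewise
$\eta_j\to\eta$. The other exponents follow by interpolation.
\end{proof}

\section{Non-uniqueness Beyond the Osgood Condition}

In this section we assume that
\begin{equation}\label{nonosgood}
\int_2^\infty\frac{dp}{p\,\Theta(p)}<\infty .
\end{equation}
For $n\ge1$ we define
\[
N_n=2^{4^n},\qquad a_n=N_n^{-40},\qquad r_n=a_n^{13},\qquad
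M_n=\min_{1\le k\le n}2^{n-k}\Theta(4^k).
\]
Thus $a_{n+1}=a_n^4$ and $r_{n+1}=r_n^4$. By \eqref{nonosgood} and monotonicity,
$\sum_k1/\Theta(4^k)<\infty$. Since
$1/M_n\le\sum_{k\le n}2^{k-n}/\Theta(4^k)$, the numbers
\[
b_n=s_*\sum_{m\ge n}\frac1{M_m}
\]
are finite and decrease to $0$. This is the only use of \eqref{nonosgood}. We
also have
\begin{equation}\label{Ybound}
M_nr_n^{2/p}\le\Theta(p)\qquad(n\ge1,\ p\ge4).
\end{equation}
Indeed, let $4^k\le p<4^{k+1}$. If $n\le k$, then
$M_n\le\Theta(4^n)\le\Theta(p)$. If $n>k$, then $M_n\le2^{n-k}\Theta(p)$ and
$r_n^{2/p}\le2^{-4^{n-k}}$.

From now on $n\ge n_0$, where $n_0$ is large depending on $\Theta$. In
particular $a_n,b_n\le1/16$ and $1\le M_n\le\log N_n$. Put
\[
I_n=(a_{n+1},a_n],\qquad J_n=(b_{n+1},b_n],\qquad Q_n=[0,a_n]\times[0,b_n],
\]
so that $|J_n|=s_*/M_n$. Level $n$ of the construction consists of the slices of
$\theta$ with $\alpha\in I_n$ and the slices of $\eta$ with $\beta\in J_n$. It is
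placed near the point
\[
q_n=10r_ne_1\quad(n\text{ even}),\qquad q_n=x_*+10r_ne_1\quad(n\text{ odd}).
\]
Fix a smooth radial function $0\le\chi_0\le1$, equal to $1$ on $B(0,2)$ and
supported in $B(0,3)$. Put
\[
\chi(y)=y_1\chi_0(y),\qquad\chi_n(x)=a_n\,\chi\Big(\frac{x-q_n}{r_n}\Big).
\]

\begin{definition}\label{def:adm}
Two characteristic solutions $(\theta^i,\eta^i)$, $i=1,2$, on $Q_n$ form an
\emph{admissible pair} if the following conditions hold.
\begin{enumerate}
\item[(A1)] All slices have zero mean, and
$\theta^i(0,\cdot)=\eta^i(\cdot,0)=0$. Let $m\ge n$. For $\alpha\in I_m$,
$\theta^i(\alpha,0)$ is bounded by $3a_m$ and vanishes outside a set of area
$9\pi r_m^2$. For $\beta\in J_m$, $\eta^i(0,\beta)$ is bounded by $C_0M_m$ and
vanishes outside $B(q_m,r_m)$.
\item[(A2)] The functions $\theta^i(\alpha,b_n)$, $\alpha\in I_n$, and
$\eta^i(a_n,\beta)$, $\beta\in J_n$, vanish outside $B(q_n,4r_n)$.
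\item[(A3)] $|P_n|\ge a_n^3r_n^3$, where
\[
P_n=\int_{I_n}\mom\big((\theta^1-\theta^2)(\alpha,b_n)\big)\,d\alpha
+\int_{J_n}\mom\big((\eta^1-\eta^2)(a_n,\beta)\big)\,d\beta .
\]
\end{enumerate}
\end{definition}

Transport preserves the bounds and the areas in (A1). By Lemma~\ref{lem:BS}(i),
\begin{equation}\label{vel}
\norm{K*\theta^i}_\infty\le Ca_mr_m\quad(\alpha\in I_m),\qquad
\norm{K*\eta^i}_\infty\le CM_mr_m\quad(\beta\in J_m).
\end{equation}
Summing over the levels gives
\begin{equation}\label{tail}
\int_0^{a_m}\norm{K*\theta^i}_\infty\,d\alpha\le Cr_m,\qquad
\int_0^{b_m}\norm{K*\eta^i}_\infty\,d\beta\le Cr_m .
\end{equation}
The next proposition passes the difference from level $n+1$ to level $n$, with
identical data at level $n$ for the two solutions.

\begin{proposition}\label{prop:step}
Let $n\ge n_0$. Every admissible pair on $Q_{n+1}$ extends to an admissible pair
on $Q_n$ such that, for some $V\in\mathcal V_{N_n}$ and all $\alpha\in I_n$,
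$\beta\in J_n$,
\begin{gather}
\eta^1(0,\beta)=\eta^2(0,\beta)=g(\beta):=
-M_n(\curl V)\Big(M_n(\beta-b_{n+1}),\frac{x-q_n}{r_n}\Big),\label{datag}\\
\theta^1(\alpha,0)=\theta^2(\alpha,0),\qquad
\theta^1(\alpha,b_n)=\chi_n .\label{dataf}
\end{gather}
\end{proposition}

\begin{proof}
We drop the index $n$ from $N_n,a_n,r_n,M_n,q_n$, and we write
\[
B=B(q,4r),\qquad\ell=\log N,\qquad\sigma=r^{13},\qquad s=M(\beta-b_{n+1}).
\]
Note that $\delta=N^5a$ and $M\le\ell$. By \eqref{mu},
$\mu(d)\le C\ell(d+\sigma)$.

\step1{Construction of the extension.}
The given pair determines the vectors
\begin{align*}
W&=\frac12\int_{I_{n+1}}
 \mom\big((\theta^1-\theta^2)(\alpha,b_{n+1})\big)^\perp d\alpha,\\
W'&=-\frac12\int_{J_{n+1}}
 \mom\big((\eta^1-\eta^2)(a_{n+1},\beta)\big)^\perp d\beta .
\end{align*}
By (A1) and (A2), $|W|+|W'|\le Cr_{n+1}^3=Cr^{12}$. Put
\[
\xi=\frac{W'-W}r=-\frac{P_{n+1}^\perp}{2r},\qquad\eps=|\xi| .
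\]
By (A3), $\frac12a^{12}r^{11}\le\eps\le Cr^{11}$. Since $a^{12}r^{11}=N^{-6200}$
and $r=a^{13}$,
\begin{equation}\label{eps}
N^{-6201}\le\eps\le N^{-40},\qquad\sigma/r\le2a\eps .
\end{equation}
Let $V$ be the field that Lemma~\ref{lem:stir} assigns to $\xi$, and define $g$
by \eqref{datag}. Then
\begin{equation}\label{Kg}
-K*g=Mr\,V\big(s,(x-q)/r\big),\qquad\norm{\nabla g}_\infty\le C_0MN^4/r .
\end{equation}

We now apply Proposition~\ref{prop:goursat} in three stages.
\begin{enumerate}
\item[(a)] Extend both solutions to $[0,a_{n+1}]\times J_n$, solving from the
corner $(0,b_{n+1})$ with data $\theta^i(\alpha,b_{n+1})$ and $g$.
\item[(b)] Extend the first solution to $I_n\times[0,b_n]$, solving from the
corner $(a_{n+1},b_n)$ with data $\chi_n$ and $\eta^1(a_{n+1},\beta)$. Put
$f(\alpha)=\theta^1(\alpha,0)$.
\item[(c)] Extend the second solution to $I_n\times[0,b_n]$, solving from the
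corner $(a_{n+1},0)$ with data $f$ and $\eta^2(a_{n+1},\beta)$.
\end{enumerate}
The resulting solutions on $Q_n$ satisfy \eqref{datag}, \eqref{dataf} and (A1),
and hence \eqref{vel} and \eqref{tail}. It remains to prove (A2) and (A3).

For $\alpha\in I_n$, let $X^i$ be the flow of $v^i(\alpha,\cdot)$ starting at
$\beta=0$. For $\beta\in J_n$, let $Y^i$ be the flow of $v^i(\cdot,\beta)$
starting at $\alpha=0$. Thus $\theta^i=f\circ(X^i)^{-1}$ for $\alpha\in I_n$, and
$\eta^i=g\circ(Y^i)^{-1}$ for $\beta\in J_n$.

\step2{Localization.}
For $\beta\in J_n$, \eqref{vel} gives $|Y^i-x|\le CMar$. So $\eta^i$ is supported
in $B(q,2r)$, and $\norm{\eta^i-g}_\infty\le CM^2N^4a$ by \eqref{Kg}. On
$I_n\times J_n$ put $\zeta^i=\theta^i-\eta^i+g$. This function vanishes outside a
set of area $Cr^2$, and therefore
\begin{equation}\label{rem}
v^i=-K*g+K*\zeta^i,\qquad\norm{\zeta^i}_\infty\le CM^2N^4a,\qquad
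\norm{K*\zeta^i}_\infty\le\delta Mr .
\end{equation}
Now let $\alpha\in I_n$. By \eqref{vel} and \eqref{tail},
$\int_0^{b_{n+1}}\norm{v^i}_\infty d\beta\le Car$. For $\beta\in J_n$ we have
$|v^i|\le\delta Mr$ outside $B(q,r)$, by \eqref{Kg} and \eqref{rem}. Hence, along
every trajectory,
\begin{equation}\label{loc}
\max\{r,\dist(X^i,q)\}\ \text{ varies by at most $C\delta r$ on }[0,b_n].
\end{equation}
Since $\chi_n$ is supported in $B(q,3r)$, the function $f(\alpha)$ is supported
in $B(q,3r+C\delta r)$, and $\theta^i(\alpha,\beta)$ is supported in $B$ for all
$\beta\in[0,b_n]$. This proves (A2). We have also shown that the trajectories
$X^i$, $Y^i$ that start in $B$ remain in $B(q,5r)$.

\step3{The far field of level $n+1$.}
\begin{claim}\label{cl:far}
Uniformly on $B(q,5r)$,
\begin{align*}
K*\theta^i(\alpha,\beta)
&=\tfrac12\mom\big(\theta^i(\alpha,b_{n+1})\big)^\perp+O(\sigma)
&&(\alpha\in I_{n+1},\ \beta\in J_n),\\
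K*\eta^i(\alpha,\beta)
&=\tfrac12\mom\big(\eta^i(a_{n+1},\beta)\big)^\perp+O(M_{n+1}\sigma)
&&(\alpha\in I_n,\ \beta\in J_{n+1}).
\end{align*}
\end{claim}

\noindent\emph{Proof of Claim \ref{cl:far}.}
In the first case let $h=\theta^i(\alpha,\cdot)$ and $A=1$, with time interval
$J_n$. In the second let $h=\eta^i(\cdot,\beta)$ and $A=M_{n+1}$, with time
interval $I_n$. Then $\norm h_1\le CAr^8$, and by (A2) on $Q_{n+1}$ the support
of $h$ initially lies in $B(q_{n+1},4r^4)$.

The function $h$ is transported by $\pm K*h+\tilde u$, where
$\tilde u=-K*\eta^i$ or $\tilde u=K*\theta^i$, respectively. By \eqref{vel}, the
time integral of $\norm{K*h}_\infty$ is at most $Cr^4$. By Step 2, $\tilde u$ is
generated by a function supported in $B$, whose $L^1$ norm has time integral at
most $Cr^2$. Since $q-q_{n+1}=x_*+O(r)$ on the torus, the $C^1$ norm of
$\tilde u$ on $B(q_{n+1},1/4)$ also has time integral at most $Cr^2$.

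It follows that the support of $h$ stays in $B(q_{n+1},Cr^2)$. By Gronwall's
lemma its diameter stays below $Cr^4$. By \eqref{odd} the derivative of $\mom(h)$
is $\int\tilde uh$. As $h$ has zero mean, $\mom(h)$ changes in total by at most
$Cr^2\cdot r^4\cdot Ar^8$. Finally, Lemma~\ref{lem:far} with $\rho=Cr$ and
$d\le Cr^4$ has an error of at most $CAr^{13}$. This proves the claim.

\step4{The displacement received by level $n$.}
\begin{claim}\label{cl:in}
For $x\in B$,
\begin{align*}
(X^1-X^2)(\alpha,b_{n+1},x)&=W'+O(\sigma)&&(\alpha\in I_n),\\
(Y^1-Y^2)(a_{n+1},\beta,x)&=W+O(\sigma)&&(\beta\in J_n).
\end{align*}
\end{claim}

\noindent\emph{Proof of Claim \ref{cl:in}.}
Fix $\alpha\in I_n$. For $\beta\le b_{n+1}$, define $W'(\beta)$ like $W'$, with
the integral restricted to $J_{n+1}\cap[0,\beta]$, and put
$d(\beta)=\sup_B|X^1-X^2-W'(\beta)|$. We integrate
$\partial_\beta X^i=(K*\theta^i-K*\eta^i)(X^i)$.

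On $[0,b_{n+2}]$, the terms $-K*\eta^i$ contribute $O(r_{n+2})=O(r^{16})$ to
$X^1-X^2$, by \eqref{tail}. On $J_{n+1}\cap[0,\beta]$ they contribute
$W'(\beta)+O(\sigma)$, by Claim~\ref{cl:far}. The terms $K*\theta^i$ are
estimated by Lemma~\ref{lem:BS}(iv), with the vector $W'(\beta)$. Thus
\[
d(\beta)\le C\sigma+Ca\ell\int_0^\beta(d+\sigma),
\]
and $d\le C\sigma$ by Gronwall's lemma. The proof for $Y^i$ is the same, with the
roles of $\theta$ and $\eta$ exchanged. There the coefficient in the integral
inequality is $CM\ell$, on an interval of length $a_{n+1}\le1/(M\ell)$. This
proves the claim.

\step5{Amplification in $I_n\times J_n$.}
We translate the second solution by $W$. Put $\tilde X=X^2+W$, $\tilde Y=Y^2+W$
and
\[
\tilde v=v^2(\cdot-W)=K*\big(f\circ\tilde X^{-1}-g\circ\tilde Y^{-1}\big).
\]
Then $\partial_\beta\tilde X=\tilde v(\tilde X)$ and
$\partial_\alpha\tilde Y=\tilde v(\tilde Y)$. We apply Lemma~\ref{lem:stir} to
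the family of curves, parametrized by $s\in[0,s_*]$,
\[
Z^1=\frac{X^1-q}r,\qquad Z^2=\frac{\tilde X-q}r,\qquad(\alpha,x)\in I_n\times B.
\]
Let $D$ be as in that lemma. The first condition in \eqref{hyp} follows from
Claim~\ref{cl:in} and \eqref{eps}. By \eqref{Kg} and \eqref{rem},
\[
Mr\,F^1=K*\zeta^1(X^1),\qquad
Mr\,F^2=K*\zeta^1(\tilde X)+(\tilde v-v^1)(\tilde X).
\]
In particular $|F^1|\le\delta$, which is the second condition.

For the third, fix $\beta\in J_n$ and put $d(\alpha)=\sup_B|Y^1-\tilde Y|$. By
Lemma~\ref{lem:BS}(iii),
\[
\norm{v^1-\tilde v}_\infty\le C\ell\big(a(rD+\sigma)+M(d+\sigma)\big)
\qquad(\alpha\in I_n).
\]
Together with Lemma~\ref{lem:BS}(ii) for $v^1$ and Claim~\ref{cl:in}, this gives
\[
d(\alpha)\le C\sigma+C\ell\int_{a_{n+1}}^\alpha
\big(a(rD+\sigma)+M(d+\sigma)\big)\,d\alpha'.
\]
Here $D$ does not depend on $\alpha$, and $M\ell a\le1$. Gronwall's lemma yields
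$d\le C\sigma+Ca^2\ell rD$, and hence
$\norm{v^1-\tilde v}_\infty\le C\ell(arD+M\sigma)$. Using Lemma~\ref{lem:BS}(ii)
for $\zeta^1$, and then \eqref{eps}, we obtain
\begin{align*}
|F^1-F^2|&\le\frac{C\ell}{Mr}\big(M^2N^4a\,(rD+\sigma)+arD+M\sigma\big)\\
&\le C\ell^2N^4a\,D+C\ell a\eps\le\delta(D+\eps).
\end{align*}
Thus \eqref{hyp} holds.

For each fixed $\alpha$, we may relabel the curves by $y=Z^1(0)$. By \eqref{loc}
every $y\in B(0,N^{-3})$ occurs, so Lemma~\ref{lem:stir}(ii) applies. We conclude
that $D\le CN^{-6}$, and that for each $\alpha\in I_n$
\begin{equation}\label{good}
|Z^1(s_*)|\le1,\qquad|e_1\cdot(Z^1-Z^2)(s_*)|\ge cN^{-10}
\end{equation}
on a set of $x\in B$ of area at least $r^2N^{-6}$.

\step6{The outgoing dipole moment.}
Fix $\alpha\in I_n$, and evaluate $Z^i$ at $s=s_*$. We have
\begin{equation}\label{lin}
e_1\cdot(Z^1-Z^2)=\chi(Z^1)-\chi(Z^2)+O(\delta)\qquad\text{on }B.
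\end{equation}
Indeed, if $|Z^1|\le3/2$, then both points lie in $B(0,2)$, and \eqref{lin} holds
with no error. Otherwise, by \eqref{loc} and $D\le CN^{-6}$, both curves stay
outside the support of $V$. Then \eqref{hyp} gives $|Z^1-Z^2|\le C\delta$, and
\eqref{lin} follows again.

By \eqref{dataf}, $f(\alpha)=a\chi(Z^1)$ on $B$. By \eqref{loc} and
$|W|\le Cr^{12}$, both sets $Z^i(B)$ contain the support of $\chi$. Area
preservation therefore gives $\int_B\chi(Z^1)^2=\int_B\chi(Z^2)^2$. Since $f$ has
zero mean, the translation by $W$ does not change the dipole moment. By
\eqref{lin} and \eqref{good},
\begin{align}
e_1\cdot\mom\big((\theta^1-\theta^2)(\alpha,b_n)\big)
&=ar\int_B\chi(Z^1)\,e_1\cdot(Z^1-Z^2)\,dx\notag\\
&=\frac{ar}2\int_B\big(\chi(Z^1)-\chi(Z^2)\big)^2dx+O(ar^3\delta)\notag\\
&\ge c\,ar^3N^{-26}.\label{out}
\end{align}

It remains to see that the contribution of $\eta$ to $P_n$ does not cancel this.
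On $I_n\times J_n$, \eqref{odd} gives the conservation law
\[
\partial_\beta\mom(\theta^i)=-\int(K*\eta^i)\,\theta^i
=\int(K*\theta^i)\,\eta^i=\partial_\alpha\mom(\eta^i).
\]
We integrate it over $I_n\times J_n$ and subtract the cases $i=1,2$. By
Claim~\ref{cl:in} and $|W|+|W'|\le Cr^{12}$, the differences of the moments on
the edges $\beta=b_{n+1}$ and $\alpha=a_{n+1}$ are
\[
\int f\,(X^1-X^2)\,dx=O(ar^{14}),\qquad\int g\,(Y^1-Y^2)\,dx=O(Mr^{14}).
\]
Hence the two integrals that define $P_n$ are equal, up to $O(r^{14})$. By
\eqref{out},
\[
|P_n|\ge c\,a^2r^3N^{-26}-Cr^{14}\ge a^3r^3 .
\]
This proves (A3).
\end{proof}

\begin{theorem}\label{thm:nonuniq}
Assume \eqref{nonosgood}. Then there are $\theta^0\in L^\infty(\T^3)$ and
$\eta^0\in Y^\Theta(\T^3)$ for which \eqref{sys} has two weak solutions on
$[0,1/4]$ that do not coincide on any interval $[0,T]$, $T>0$. Both solutions
belong to $C([0,1/4];L^p(\T^3))$ for every $p<\infty$ and conserve the $L^p$
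norms. All their horizontal slices are bounded and have zero mean, and
\begin{equation}\label{slicebound}
\sup_{t,z}\norm{\eta(t,\cdot,z)}_{L^p(\T^2)}\le C\,\Theta(p)\qquad(p\ge4).
\end{equation}
\end{theorem}

\begin{proof}
We let the number of levels tend to infinity.

\step1{Finitely many levels.}
Let $j>n_0$. On $Q_j$ put $\theta^2=\eta^2=0$. Obtain $(\theta^1,\eta^1)$ by
solving from the corner $(0,b_j)$, with zero data for $\eta^1$, and with
$\theta^1(\alpha,b_j)$ equal to $\chi_j$ on $I_j$ and to $0$ otherwise. This pair
is admissible, because $e_1\cdot P_j=|I_j|a_jr_j^3\int y_1^2\chi_0\,dy$. Repeated
use of Proposition~\ref{prop:step} extends it to a pair $(\theta^i_j,\eta^i_j)$
on $Q=Q_{n_0}$, which is admissible on every $Q_n$ with $n_0\le n\le j$.

Each set $\mathcal V_{N_n}$ is finite. After passing to a diagonal subsequence,
we may therefore assume that, for every $n$, the field $V$ in \eqref{datag} is
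independent of $j$ for large $j$.

By (A1) and \eqref{vel}, the quantities $\norm{\theta_j^i}_\infty$,
$\norm{\eta_j^i}_2$ and $\norm{v_j^i}_\infty$ are bounded on $Q$, uniformly in
$j$. By \eqref{slice}, the functions
$\alpha\mapsto\iint\eta_j^i\varphi\,dx\,d\beta$ are uniformly Lipschitz for each
smooth $\varphi(\beta,x)$. The symmetric statement holds for $\theta_j^i$. By the
Arzel\`a-Ascoli theorem, along a further subsequence,
\begin{equation}\label{weak}
\begin{aligned}
&\eta_j^i(\alpha,\cdot)\text{ converges weakly in }L^2([0,b_{n_0}]\times\T^2)
\text{ for every }\alpha,\\
&\theta_j^i(\cdot,\beta)\text{ converges weakly in }L^2([0,a_{n_0}]\times\T^2)
\text{ for every }\beta .
\end{aligned}
\end{equation}

\step2{Convergence of every slice.}
We show that $\theta_j^i(\alpha,\beta)$ and $\eta_j^i(\alpha,\beta)$ converge
weakly in $L^2(\T^2)$ at every point of $Q$. For fixed $\beta$, the functions
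$\eta_j^i(\cdot,\beta)$ are uniformly bounded, and $\eta_j^i(0,\beta)$ is
eventually independent of $j$. So Lemma~\ref{lem:slice} applies, with
$\zeta_j=\theta_j^i(\cdot,\beta)$.

Now fix $\alpha\in I_n$, and let $j>n$. The functions $\eta_j^i(\alpha,\cdot)$
are not uniformly bounded near $\beta=0$, but there they are supported away from
$\theta_j^i$. Indeed, let $\beta\in J_m$ with $m>n$. By \eqref{vel}, this slice
of $\eta^i_j$ has moved by at most $Ca_n(r_n+M_mr_m)\le r_n$. By (A1), its
support lies within $2r_n$ of $\{0,x_*\}$, and so it misses $B(q_n,7r_n)$. On the
other hand, $\theta_j^i(\alpha,\beta)$ is supported in $B(q_n,4r_n)$, by Step 2
of the previous proof.

Let $\kappa_n$ be a smooth cutoff, equal to $1$ on $B(q_n,5r_n)$ and supported in
$B(q_n,6r_n)$. Put
\[
\zeta_j=-\Delta\big(\kappa_n\,G*\eta_j^i\big)\quad(\beta\le b_{n+1}),\qquad
\zeta_j=-\eta_j^i\quad(\beta>b_{n+1}).
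\]
These functions are bounded uniformly in $j$, since $G$ is smooth away from $0$.
They converge weakly by \eqref{weak}, and $K*\zeta_j=-K*\eta_j^i$ on the support
of $\theta_j^i$. Hence $\theta_j^i(\alpha,\cdot)$ is transported by
$K*(\theta_j^i+\zeta_j)$. For $i=1$, Lemma~\ref{lem:slice} applies with
$s_0=b_n$, because $\theta_j^1(\alpha,b_n)=\chi_n$. In particular
$\theta_j^2(\alpha,0)=\theta_j^1(\alpha,0)$ converges weakly, so for $i=2$ the
lemma applies with $s_0=0$.

Denote the limits by $(\theta^i,\eta^i)$. Convolution with $K$ is compact on
$L^2(\T^2)$, so $v_j^i\to v^i$ strongly in $L^2(\T^2)$ at every point of $Q$. By
dominated convergence, the limits satisfy \eqref{slice}, as well as (A2) and (A3)
for every $n\ge n_0$. Their slices have zero mean, and
\begin{equation}\label{same}
\theta^1(\alpha,0)=\theta^2(\alpha,0),\qquad\eta^1(0,\beta)=\eta^2(0,\beta).
\end{equation}
By weak lower semicontinuity,
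\begin{equation}\label{limbound}
\norm{\theta^i}_\infty\le1,\qquad
\norm{\eta^i(\alpha,\beta)}_p\le CM_mr_m^{2/p}
\quad(\beta\in J_m,\ 2\le p\le\infty).
\end{equation}

\step3{Return to the Cauchy problem.}
Set $\theta^i=0$ for $\alpha\notin[0,a_{n_0}]$, and $\eta^i=0$ for
$\beta\notin[0,b_{n_0}]$. Outside $Q$ one of the two unknowns now vanishes, and
\eqref{char} reduces to the two-dimensional Euler equations for each slice of
$\theta^i$ or of $-\eta^i$. Each slice is bounded. We continue it from the edges
of $Q$, in both directions, by Yudovich's theorem \cite{Y63}. The continuation is
Borel by Lemma~\ref{lem:slice} with $\zeta_j=0$, and it preserves the means and
\eqref{limbound}. We obtain two pairs that satisfy \eqref{slice} on $\R^2$.

On the line $t=0$, that is $\alpha+\beta=0$, the function $\theta^i$ can be
nonzero only where $\beta\le0$. There it is determined by $\theta^i(\alpha,0)$.
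Likewise $\eta^i$ is determined on this line by $\eta^i(0,\beta)$. By
\eqref{same}, the two pairs have the same values $(\theta^0,\eta^0)$ at $t=0$.

Since $a_{n_0},b_{n_0}\le1/16$, both pairs are supported in $|z|\le1/4$ for
$0\le t\le1/4$. Their periodic extensions in $z$ are therefore weak solutions on
$[0,1/4]$ with the same data. Estimate \eqref{slicebound} follows from
\eqref{limbound} and \eqref{Ybound}, and it shows that $\eta^0\in Y^\Theta$.
Lemma~\ref{lem:renorm} gives the continuity in time and the conservation of the
norms.

Suppose that the two solutions coincide on $[0,T]$. For large $n$, the rectangle
$Q_n$ lies in $\{0\le t\le T\}$, so they agree almost everywhere in $Q_n$. By
\eqref{slice} they are weakly continuous along the characteristics. Hence
$\theta^1(\alpha,b_n)=\theta^2(\alpha,b_n)$ for almost every $\alpha\in I_n$, and
$\eta^1(a_n,\beta)=\eta^2(a_n,\beta)$ for almost every $\beta\in J_n$. This gives
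$P_n=0$, which contradicts (A3).
\end{proof}

Finally, we return to the original unknowns and to arbitrary $L,U_0>0$. We call
$(w,\omega)$ a weak solution of \eqref{PHM} if $(w+L\omega,w-L\omega)$ is a weak
solution of \eqref{sys}. Theorem~\ref{thm:wp}, Corollary~\ref{cor:cont} and
Theorem~\ref{thm:nonuniq} together give our main result.

\begin{theorem}\label{thm:final}
Let $\Theta:[2,\infty)\to[1,\infty)$ be nondecreasing. The following statements
are equivalent.
\begin{enumerate}
\item[(i)] $\displaystyle\int_2^\infty\frac{dp}{p\,\Theta(p)}=\infty$.
\item[(ii)] For all $w^0,\omega^0\in Y^\Theta(\T^3)$ and every $T>0$, system
\eqref{PHM} has exactly one weak solution on $[0,T]$.
\item[(iii)] Any two weak solutions of \eqref{PHM} with the same data in
$Y^\Theta(\T^3)$ coincide on some interval $[0,T]$, $T>0$.
\end{enumerate}
When they hold, the solution belongs to $C([0,T];L^p(\T^3))$ for every
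$p<\infty$, and
\[
\norm{w(t)}_{L^p}+L\norm{\omega(t)}_{L^p}
\le2\big(\norm{w^0}_{L^p}+L\norm{\omega^0}_{L^p}\big)\qquad(1\le p\le\infty).
\]
Moreover, on bounded subsets of $Y^\Theta$, the solution map is continuous from
$L^2(\T^3)$ to $C([0,T];L^p(\T^3))$ for every $p<\infty$.
\end{theorem}

\end{document}
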